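\documentclass[aps,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Optimal $Z$-pole test of effective dark matter diboson interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best sensitivity to effective dark matter (DM) diboson operators that the photon momentum distribution allows in a $Z$-pole mono-photon search, and give a simple observable that nearly attains it. As in earlier projections, we work at tree level with statistical errors. At the photon endpoint the $\nu\bar\nu\gamma$ background vanishes, apart from a $W$-exchange term that only left-handed electrons produce. For light scalar DM, weighting each event by $E_\gamma^n\sin^2\theta$ is then worth 2.9 times the luminosity of the best transverse momentum cut, and it outperforms a counting analysis with cuts of any shape. The factor becomes 7.4 with $(+80\%,-30\%)$ beam polarization, the opposite of the setting proposed before. For fermion DM the factors are 1.8 and 2.7. With 2.5~ab$^{-1}$ the $3\sigma$ reach in $\Lambda_{\gamma Z}$ rises from 1970~GeV to 2270~GeV (2510~GeV with polarization) for scalar DM, and from 540~GeV to 570 (590)~GeV for fermion DM. At large luminosity no other test improves on these weights by more than 3\% in $\Lambda_{\gamma Z}$. For massless scalar DM, a purely right-handed beam and an ideal detector, the reach grows as $(L\ln L)^{1/8}$, while every counting analysis is limited to $L^{1/8}$.
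\end{abstract}

\maketitle

\section{Introduction}

Dark matter that is neutral under the Standard Model (SM) can still couple to pairs of electroweak gauge bosons through higher dimensional operators~\cite{WY}. Direct and indirect searches mainly constrain the $\gamma\gamma$ coupling. The $\gamma Z$ coupling is a natural target for the $Z$-pole runs of the CEPC and FCC-ee, where it causes the decay of a $Z$ into a photon and a DM pair.

Jin and Gao~\cite{JG} studied this mono-photon signal with an optimized cut on the photon transverse momentum $P_T$. For 2.5~ab$^{-1}$ they found a $3\sigma$ reach of 1970~GeV for scalar DM and 540~GeV for fermion DM, with a further gain of about 1\% from left-handed electrons. Liu et al.~\cite{Liu} treated the fermion operator in a survey of exotic $Z$ decays. Zhang et al.~\cite{Zhang} and Barducci et al.~\cite{Barducci} gave projections for larger luminosities. To our knowledge, every published $Z$-pole projection for these operators counts the events that pass a set of cuts.

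In this work we optimize over all analyses of the photon momentum and over the longitudinal beam polarizations. The tools are known. They are the Neyman--Pearson lemma~\cite{NP}, optimal observables~\cite{OO}, and the complete tree-level $\nu\bar\nu\gamma$ matrix element~\cite{Berends}, which we rederive in a convenient form. Spectral information and right-handed electrons have been used in mono-photon studies at linear collider energies~\cite{Yu,HBL}. The new results are the value of the $Z$-pole optimum, an explicit weight that nearly reaches it, the correct choice of helicity, and a faster growth of the reach with luminosity in the right-handed limit.

Sections~\ref{sect:op} and~\ref{sect:spec} give the operators and the photon spectra. Section~\ref{sect:search} solves the optimization. Section~\ref{sect:limits} compares the reach with existing results, and Section~\ref{sect:concl} concludes. No simulation is used. All numbers follow from the formulas and short quadratures given in the appendices.

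\section{Effective diboson operators}
\label{sect:op}

We use the normalization of Ref.~\cite{JG} for a complex scalar $\phi$ or a Dirac fermion $\chi$ of mass $m$,
\be
\mathcal L_1=\kappa_{\gamma Z}\,\phi^*\phi\,A^{\mu\nu}Z_{\mu\nu},\qquad
\mathcal L_2=\kappa_{\gamma Z}\,\bar\chi\chi\,A^{\mu\nu}Z_{\mu\nu},\qquad
\mathcal L_3=\kappa_{\gamma Z}\,\bar\chi i\gamma_5\chi\,A^{\mu\nu}\tilde Z_{\mu\nu}.
\ee
Here $\kappa_{\gamma Z}=\Lambda_{\gamma Z}^{-2}$ for the scalar and $\Lambda_{\gamma Z}^{-3}$ for the fermion. Replacing $Z_{\mu\nu}$ by $A_{\mu\nu}$ defines $\kappa_{\gamma\gamma}$ and $\Lambda_{\gamma\gamma}$. This coupling is not resonant, and we set it to zero at the $Z$ pole.

The inputs are $M_Z=91.188$~GeV, $\Gamma_Z=2.495$~GeV, $M_W=80.38$~GeV, $G_F=1.1664\times10^{-5}$~GeV$^{-2}$ and $\alpha=1/137.04$ for the real photon. The electron couplings to the $Z$ are $g_L=-0.269$ and $g_R=0.231$, which give $\Gamma_e=83.4$~MeV. The beam polarizations $P_{e^\mp}$, positive for right-handed particles, enter through
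\be
\ell_L=(1-P_{e^-})(1+P_{e^+}),\qquad \ell_R=(1+P_{e^-})(1-P_{e^+}).
\ee
Numerical results are for $m\to0$ unless stated otherwise.

\section{Semi-visible $Z$ decay and the neutrino background}
\label{sect:spec}

Let $x=2E_\gamma/\sqrt s$, $y=1-x=M_{\rm miss}^2/s$ and $c=\cos\theta$, where $\theta$ is the photon polar angle. Signal and background are both uniform in azimuth.

The decay spectrum for scalar DM is~\cite{JG}
\be
\frac{d\Gamma}{dx}=\frac{\kappa_{\gamma Z}^2M_Z^5}{384\pi^3}\,x^3\beta,\qquad \beta=\sqrt{1-\frac{4m^2}{yM_Z^2}} .
\ee
For $\mathcal L_2$ it is multiplied by $2M_Z^2y\beta^2$, and for $\mathcal L_3$ by $2M_Z^2y$. The sum over photon polarizations is proportional to $1-|\hat{\bm k}\cdot\bm\epsilon_Z|^2$. This equals $(1+c^2)/2$ for a $Z$ with spin $\pm1$ along the beam. Multiplying by the peak cross section gives
\be
\frac{d^2\sigma_{\rm sig}}{dy\,dc}=\sigma_S\,f,\qquad f=\zeta\,x^3(1+c^2)\rho(y),\qquad
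\zeta=\frac{\ell_Lg_L^2+\ell_Rg_R^2}{g_L^2+g_R^2}.
\label{eq:f}
\ee
Here $\rho=\beta,\ y\beta^3,\ y\beta$ for $\mathcal L_{1,2,3}$, with $\rho=0$ below threshold, and
\be
\sigma_S^\phi=\frac{3\Gamma_eM_Z^3\kappa_{\gamma Z}^2}{256\pi^2\Gamma_Z^2}=4.70~{\rm fb}\left(\frac{\rm TeV}{\Lambda_{\gamma Z}}\right)^4,\qquad
\sigma_S^\chi=0.0781~{\rm fb}\left(\frac{\rm TeV}{\Lambda_{\gamma Z}}\right)^6 .
\ee

The complete tree-level background, derived in Appendix~\ref{app:amp}, is
\be
\frac{d^2\sigma_{\nu\bar\nu\gamma}}{dy\,dc}=\sigma_B\,b,\qquad
b=\frac{(1+y)^2+x^2c^2}{x(1-c^2)}\left[A\,yD^2+\ell_L\,\mathcal E(y,c)\right],\qquad
\sigma_B=\frac{\alpha G_F^2s}{12\pi^2},
\label{eq:b}
\ee
where $A=3\ell_Rg_R^2+2\ell_Lg_L^2$ and $D=(1-ys/M_Z^2)^{-1}$. At the pole $\sigma_B=27.1$~fb and $D=1/x$; the width in $D$ is negligible for hard photons.

The function $\mathcal E\ge0$ describes $e_L^-e^+\to\nu_e\bar\nu_e\gamma$, the only channel with $W$ exchange. It is also the only term that survives at the endpoint:
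\be
\mathcal E(0,c)\simeq(1-c^2)(0.021+0.013\,c^2).
\label{eq:floor}
\ee
This floor is absent in the four-fermion approximation. The light scalar signal peaks at $y=0$, so the floor controls the sensitivity, and right-handed electrons remove it.

Table~\ref{tab:check} shows that Eqs.~(\ref{eq:f}) and~(\ref{eq:b}) reproduce the twelve simulated $Z$-pole cross sections of Ref.~\cite{JG}. The gains found below therefore do not come from a different normalization.

\begin{table}[h]
\setlength\tabcolsep{0.8em}
\begin{tabular}{c|cccc}
\hline\hline
$P_T$ cut (GeV)&25&30&35&40\\ \hline
$\nu\bar\nu\gamma$ (fb)&7.6 (7.8)&2.58 (2.6)&0.73 (0.7)&0.13 (0.1)\\
$\phi^*\phi\gamma$ (pb)&1.14 (1.1)&0.84 (0.8)&0.52 (0.5)&0.22 (0.2)\\
$\bar\chi\chi\gamma$ (fb)&67 (67)&39 (40)&18 (18)&4.1 (4.1)\\
\hline\hline
\end{tabular}
\caption{Unpolarized cross sections for $\Lambda_{\gamma Z}=200$~GeV. The values of Ref.~\cite{JG}, for $m=1$~GeV, are in parentheses.}
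\label{tab:check}
\end{table}

\section{Mono-photon searches}
\label{sect:search}

We preselect events with one photon of $|\eta|<3$ and $P_T>10$~GeV and no other activity. Particles lost beyond $|\eta|=3$ cannot balance this $P_T$. The optimized weights below are very small outside this acceptance, so we extend their integrals to the whole $(y,c)$ range. This changes the results by less than 1\%.

\subsection{The best possible test}

Let $L$ be the luminosity, $N=L\sigma_B$ and $\mu=\sigma_S/\sigma_B$. The events form a Poisson process of intensity $Nb$ in the SM, and $N(b+\mu f)$ with DM. Consider the sum of a weight $w(y,c)$ over events. The signal shifts its mean by $N\mu\int wf$, and its SM variance is $N\int w^2b$. The significance $z$ obeys
\be
z^2=N\mu^2F[w],\qquad F[w]=\frac{\left(\int wf\right)^2}{\int w^2b}.
\label{eq:z}
\ee
Multiplying $F$ by some factor is thus equivalent to multiplying $L$ by it. The Cauchy--Schwarz inequality gives
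\be
F[w]\le F_{\max}=\int\frac{f^2}{b}\,dy\,dc=\int_0^1\rho(y)^2H(y)\,dy,\qquad
H(y)=\zeta^2x^6\int_{-1}^1\frac{(1+c^2)^2}{b}\,dc,
\label{eq:Fmax}
\ee
with equality for $w=f/b$.

Nonlinear tests do no better at large $N$. The most powerful test uses the log-likelihood ratio~\cite{NP},
\be
T=\sum_{\rm events}\ln(1+u)-N\int ub,\qquad u=\mu f/b .
\ee
Suppose that $\sup u\to0$ and $N\int u^2b\to z^2$. The mean of $T$ tends to $-z^2/2$ in the SM and to $z^2/2$ with DM. In both cases the variance tends to $z^2$, and the $j$th cumulant is $O((\sup u)^{j-2})\to0$ for $j\ge3$. So $T$ becomes Gaussian, and the two hypotheses lie $z=\mu\sqrt{NF_{\max}}$ standard deviations apart.

For $\ell_L>0$, $b$ is continuous and positive on the acceptance. Then $f/b$ is bounded and the argument applies with $\mu\propto N^{-1/2}$. Detector smearing cannot evade the bound, because a test on smeared data is a randomized test on the true data.

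The kernel $H$ is independent of the DM mass and spin, and is tabulated in Appendix~\ref{app:num}. Its integrals are
\be
\begin{array}{c|ccc}
(P_{e^-},P_{e^+})&\ (0,0)\ &\ (-0.8,+0.3)\ &\ (+0.8,-0.3)\\ \hline
F_{\max}\ \text{(scalar)}&3.7&3.7&10.7\\
F_{\max}\ \text{(fermion)}&0.021&0.025&0.031
\end{array}
\label{eq:ceil}
\ee
For scalar masses of 1, 10 and 20~GeV, the unpolarized values are 3.5, 0.58 and 0.025. With $(+0.8,-0.3)$ they are 9.4, 0.89 and 0.030.

A counting analysis takes $w=1$ on a region and $w=0$ elsewhere. Then $F=S^2/B$, where $S$ and $B$ are the integrals of $f$ and $b$ over the region. For unpolarized beams the best $P_T$ cut gives
\be
F_{P_T}=1.21\quad\text{(scalar, near 37 GeV)},\qquad F_{P_T}=0.0112\quad\text{(fermion, near 28 GeV)}.
\ee
We can also bound cuts of arbitrary shape. Since $S^2/B=\max_{\lambda>0}4\lambda(S-\lambda B)$, every region satisfies
\be
\frac{S^2}{B}\le\max_{\lambda>0}4\lambda\,G(\lambda),\qquad G(\lambda)=\int\max(f-\lambda b,0)\,dy\,dc .
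\label{eq:count}
\ee
For unpolarized beams the right side is about 2.2 for the scalar and 0.014 for the fermion.

\subsection{A simple weight}

The optimal weight $f/b$ vanishes along the beams and falls steeply with $y$. We therefore take
\be
w_n=x^n\sin^2\theta .
\label{eq:w}
\ee
Its signal and background moments are
\be
\int w_nf=\frac{8\zeta}{5(n+4)}\times
\begin{cases}1&\text{scalar},\\ (n+5)^{-1}&\text{fermion},\end{cases}
\qquad\quad \int w_n^2b=A\,Z_n+\ell_L\,\mathcal E_n ,
\label{eq:mom}
\ee
where $Z_n$ and $\mathcal E_n$ are the sums of Beta functions given in Appendix~\ref{app:num}.

The energy resolution can be included exactly. Let the measured value of $x$ be $xe^{\delta g}$, with $g$ a standard normal variable. The mean of $w_n$ is multiplied by $e^{n^2\delta^2/2}$, and that of $w_n^2$ by $e^{2n^2\delta^2}$. Hence
\be
F[w_n]=e^{-n^2\delta^2}\,\frac{\left(\int w_nf\right)^2}{A\,Z_n+\ell_L\,\mathcal E_n}.
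\label{eq:Fn}
\ee
The crystal calorimeter designed for the CEPC has a resolution of $1.14\%/\sqrt{E/{\rm GeV}}\oplus0.44\%$~\cite{ECAL}. This is below 0.6\% throughout the acceptance, and we take $\delta=0.6\%$.

For the scalar with unpolarized beams and $n=16$,
\be
F=0.991\times\frac{0.08^2}{0.3048\times1.874\times10^{-3}+1.255\times10^{-3}}=3.47 .
\ee
For the fermion, $n=5$ gives $F=0.0203$. Both values exceed the bound~(\ref{eq:count}) on all counting analyses, and both are about 95\% of $F_{\max}$.

\subsection{Polarized beams}

Ref.~\cite{JG} chose left-handed electrons because they produce more $Z$ bosons. The setting $(-0.8,+0.3)$ does raise the signal by $\zeta=1.41$, but it raises the floor by $\ell_L=2.34$. The opposite setting has $\zeta=1.07$, $\ell_L=0.14$ and $A=0.395$. With it, Eq.~(\ref{eq:Fn}) gives $F=9.0$ for the scalar ($n=28$) and $F=0.0307$ for the fermion ($n=6$).

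For light DM, $(+0.8,-0.3)$ is optimal among all run plans with $|P_{e^-}|\le0.8$ and $|P_{e^+}|\le0.3$. To see this, note that $f$ and $b$ are linear in $(\ell_L,\ell_R)$. So $F_{\max}$ is convex and homogeneous of degree one in these variables. It is then convex in each polarization separately, and its maximum lies at a corner. The two equal-sign corners are nonnegative combinations of the opposite-sign corners with total coefficient $1.52/2.48<1$, so they cannot be maximal. Eq.~(\ref{eq:ceil}) decides between the other two. Dividing the luminosity among several settings only averages their $F_{\max}$.

When the floor is removed completely, the scaling with luminosity changes. Take $\ell_L=0$, a massless scalar and an ideal detector. Near the endpoint,
\be
H(y)=\frac Cy+O(1),\qquad C=\frac{\zeta^2}{A}\int(1-c^4)\,dc\simeq1.80\,\ell_R ,
\ee
so $F_{\max}$ diverges. The optimal test then reaches significance $z$ at
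\be
\mu=z\sqrt{\frac{2}{C\,N\ln N}}\quad(N\to\infty),\qquad\text{that is,}\qquad\Lambda_{\gamma Z}\propto(L\ln L)^{1/8}.
\label{eq:log}
\ee

To prove this, take that value of $\mu$ and set $\epsilon=N^{-1/2}(\ln N)^{-1/4}$. Under either hypothesis, the expected number of accepted events with $y<\epsilon$ is $O(N\epsilon^2+N\mu\epsilon)\to0$. This strip therefore does not affect the limiting power of any test. For $y>\epsilon$ we have $\sup u=O(\mu/\epsilon)\to0$ and
\be
N\int u^2b=N\mu^2\left[C\ln(1/\epsilon)+O(1)\right]\to z^2 .
\ee
The Gaussian limit derived above now gives Eq.~(\ref{eq:log}).

No counting analysis has this scaling. We have $f\le2\zeta$ and $b\ge Ay$. A region of area $\Omega$ in the strip $|c|\le1$ thus has $S\le2\zeta\Omega$ and $B\ge A\Omega^2/4$, so $S^2/B\le16\zeta^2/A$. The relative entropy of the two Poisson counts is at most $N\mu^2S^2/(2B)$. It tends to zero whenever $\mu\sqrt N\to0$, even if the region is retuned at each luminosity.

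A similar $N\ln N$ rate is known in statistics for densities that vanish linearly at an endpoint~\cite{Wood}. In a real experiment the logarithm is cut off by incomplete polarization, resolution, the DM mass and loop effects.

\section{Comparison with existing limits}
\label{sect:limits}

Ref.~\cite{JG} requires $N_S/\sqrt{N_S+N_B}=3$ for the signal and background counts. To use the same criterion we add the signal variance $N\mu\int w^2f$ to that of the background. For the scalar $\int w_n^2f=128\zeta/[105(2n+4)]$, and for the fermion there is a further factor $1/(2n+5)$.

With the cuts of Ref.~\cite{JG} and 2.5~ab$^{-1}$, our formulas give 1990 and 540~GeV, against the published 1970 and 540~GeV. Table~\ref{tab:reach} shows the reach with weights. Its last column uses the criterion $z=2$ of Ref.~\cite{Barducci}, with background variance only, at a luminosity typical of present designs.

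\begin{table}[h]
\setlength\tabcolsep{0.7em}
\begin{tabular}{ccc|cc|cc}
\hline\hline
&&&&&\multicolumn{2}{c}{$\Lambda_{\gamma Z}$ (GeV)}\\
DM&Analysis&$(P_{e^-},P_{e^+})$&$F$&$F/F_{P_T}$&2.5 ab$^{-1}$, $3\sigma$&100 ab$^{-1}$, $2\sigma$\\ \hline
$\phi$&best $P_T$ cut&$(0,0)$&1.21&1&1990&3540\\
&$w_{16}$&$(0,0)$&3.47&2.9&2270&4040\\
&$w_{24}$&$(+0.8,0)$&6.2&5.1&2400&4340\\
&$w_{28}$&$(+0.8,-0.3)$&9.0&7.4&2510&4550\\ \hline
$\chi$&best $P_T$ cut&$(0,0)$&0.0112&1&540&790\\
&$w_5$&$(0,0)$&0.0203&1.8&570&830\\
&$w_6$&$(+0.8,0)$&0.0239&2.1&580&850\\
&$w_6$&$(+0.8,-0.3)$&0.0307&2.7&590&860\\
\hline\hline
\end{tabular}
\caption{$Z$-pole reach for light DM. The ratio $F/F_{P_T}$ is the equivalent gain in luminosity. The weighted analyses include a 0.6\% energy resolution.}
\label{tab:reach}
\end{table}

The reach scales as $F^{1/8}$ for the scalar and $F^{1/12}$ for the fermion, so the gain in $\Lambda_{\gamma Z}$ is much smaller than the gain in luminosity. It cannot be made appreciably larger. The widest gap to Eq.~(\ref{eq:ceil}) is $(10.7/9.0)^{1/8}=1.02$. The gain does not depend on a crystal calorimeter: with $\delta=2.6\%$, the weight $w_{16}$ still gives $F=2.9$ without polarization and $F=6.8$ with $(+0.8,-0.3)$.

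For the real scalar operator $\tilde C_B\phi^2B^{\mu\nu}B_{\mu\nu}$ of Ref.~\cite{Barducci}, equal rates correspond to $\kappa_{\gamma Z}=\sqrt2\sin2\theta_W\tilde C_B$, or $\tilde C_B^{-1/2}=1.09\,\Lambda_{\gamma Z}$. At 100~ab$^{-1}$ the reach moves from 3.9~TeV with a $P_T$ cut to 4.4~TeV with weights, and to 5.0~TeV with polarization. That work quotes 0.84~TeV for the LHC and 1.24~TeV for the HL-LHC at $m=50$~GeV. Its projection for a 100~TeV hadron collider, about 9~TeV, remains beyond the $Z$-pole runs.

The endpoint also helps at $\sqrt s=240$~GeV. For scalar DM with only $\kappa_{\gamma\gamma}$ and unpolarized beams, Eq.~(\ref{eq:f}) holds with $\sigma_S=\alpha s\kappa_{\gamma\gamma}^2/(64\pi^2)$, where now $\alpha=1/128$. Take $w=\sin^2\theta\,(1-y/y_Z)^2$ for $y<y_Z=M_Z^2/s$, and $w=0$ otherwise. A coarser quadrature (Appendix~\ref{app:num}) gives $F\simeq1.6$. The $3\sigma$ reach with 5~ab$^{-1}$ is then $\Lambda_{\gamma\gamma}\simeq880$~GeV, compared with 590~GeV in Ref.~\cite{JG}. Much of this gain comes from avoiding the radiative return to the $Z$, and we do not claim that this weight is optimal.

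Three effects lie outside the calculation.

\emph{Lost photons.} If each photon in $e^+e^-\to\gamma\gamma$ is missed with probability $\varepsilon$, the variance $\sigma_B\int w_n^2b$ increases by about $25\,\varepsilon$~pb. Keeping this below 10\% requires $\varepsilon\lesssim2\times10^{-7}$ for $w_{16}$ and $3\times10^{-8}$ for the polarized $w_{28}$. The 35~GeV cut requires $3\times10^{-6}$. If such a veto on a 45~GeV photon is not available, one can discard $y<0.025$. The scalar $F_{\max}$ is then 2.1 without polarization and 3.9 with it, still above $F_{P_T}$.

\emph{Higher orders.} We omit additional radiation and the SM loop decay $Z\to\nu\bar\nu\gamma$. Its branching ratio of $7.16\times10^{-10}$~\cite{loop} corresponds to 0.04~fb, and any analysis must subtract it. As an illustration only, if it had the shape of the scalar signal it would raise the variance by 4\% for $w_{16}$ and by 16\% for the polarized $w_{28}$.

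\emph{Systematic errors.} At the 100~ab$^{-1}$ limit the signal is 0.5\% of the background for $w_{16}$, and 0.7\% for the 35~GeV cut. The two analyses thus need similar control of the background normalization.

\section{Conclusion}
\label{sect:concl}

We have found the tree-level statistical optimum of the $Z$-pole mono-photon test of DM diboson operators. The weight $E_\gamma^n\sin^2\theta$ comes within 3\% of it in $\Lambda_{\gamma Z}$ and outperforms every counting analysis with unpolarized beams. For light scalar DM it is worth 2.9 times the luminosity of the best $P_T$ cut.

The sensitivity is limited by a $W$-exchange floor at the photon endpoint, so the electrons should be right-handed. This raises the gain to 5.1 with electron polarization alone, and to 7.4 with both beams polarized. The corresponding $3\sigma$ reach at 2.5~ab$^{-1}$ is 2510~GeV for scalar DM and 590~GeV for fermion DM.

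\appendix

\section{The $\nu\bar\nu\gamma$ spectrum}
\label{app:amp}

Take all momenta outgoing. Label the crossed positron, crossed electron, $\nu_e$, $\bar\nu_e$ and photon by $1,\dots,5$, with $s_{ij}=\langle ij\rangle[ji]$. The charged currents and $W$ propagators are
\be
J_a^\mu=\langle1|\gamma^\mu|4],\qquad J_b^\mu=\langle3|\gamma^\mu|2],\qquad
\Pi_a=\frac1{M_W^2-s_{14}},\qquad\Pi_b=\frac1{M_W^2-s_{23}} .
\ee
For a positive helicity photon choose $\epsilon^\mu=\langle1|\gamma^\mu|5]/(\sqrt2\langle15\rangle)$, so that emission from leg 1 vanishes. Omit the common factor $2\sqrt2\,eG_FM_W^2$. Emission from leg 2 and from the $W$ gives
\begin{align}
\mathcal A_2&=\Pi_a\,\frac{J_{a\mu}\langle3|\gamma^\mu(\not\!p_2+\not\!p_5)\not\!\epsilon\,|2]}{s_{25}}
=2\sqrt2\,\Pi_a\frac{\langle13\rangle^2[34]}{\langle15\rangle\langle25\rangle},\\
\mathcal A_W&=2\Pi_a\Pi_b\left[(J_a\!\cdot\! J_b)\,(p_1+p_4)\!\cdot\!\epsilon-(J_b\!\cdot\!\epsilon)(J_a\!\cdot\! p_5)+(J_a\!\cdot\!\epsilon)(J_b\!\cdot\! p_5)\right]
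=2\sqrt2\,\Pi_a\Pi_b\frac{\langle13\rangle^2[45][32]}{\langle15\rangle}.
\end{align}
The Ward identity fixes the relative sign, and the last steps use the Fierz identity and momentum conservation. Since $\langle23\rangle[34]+\langle25\rangle[54]=-\langle21\rangle[14]$, the sum is the four-fermion amplitude multiplied by
\be
W=M_W^4\Pi_a\Pi_b\,(1+\omega),\qquad\omega=\frac{[32]\langle21\rangle[14]}{M_W^2[34]} .
\ee
$Z$ exchange has the four-fermion spinor structure with coefficient $g_LD$. Therefore
\be
\mathcal M=8eG_F\frac{\langle13\rangle^2[34]}{\langle15\rangle\langle25\rangle}\,(g_LD+W).
\ee
The other photon helicity follows by CP.

Let $p_\mp$ be the incoming $e^\mp$ momenta and $r=s/M_W^2$. Define
\be
k_\mp=\tfrac12x(1\mp c),\quad a_\mp=1-k_\mp,\quad p=k_-k_+,\quad
\tau_-=\frac{2p_-\!\cdot p_\nu}{s},\quad\tau_+=\frac{2p_+\!\cdot p_{\bar\nu}}{s},\quad\Delta_\mp=1+r\tau_\mp ,
\ee
so that $a_-a_+=y+p$. The sum over photon helicities is
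\be
\sum|\mathcal M|^2=\frac{64e^2G_F^2s}{p}\left[(a_--\tau_-)^2+(a_+-\tau_+)^2\right]y\,|g_LD+W|^2 .
\label{eq:M2}
\ee
The spinor products give $y|\omega|^2=r^2\tau_-\tau_+$ and $2y\,{\rm Re}\,\omega=r(a_-\tau_++a_+\tau_--p)$. Hence
\begin{align}
2y\,{\rm Re}\,W&=\frac{a_-}{\Delta_-}+\frac{a_+}{\Delta_+}-\frac{x+rp}{\Delta_-\Delta_+},\label{eq:J}\\
y|W|^2&=\frac1{\Delta_-\Delta_+}\left[1-\frac{k_-}{\Delta_-}-\frac{k_+}{\Delta_+}-\frac{rp}{\Delta_-\Delta_+}\right].\label{eq:K}
\end{align}

In the $\nu\bar\nu$ rest frame, measure the neutrino angles $(\vartheta,\varphi)$ from the electron direction and put $\xi=\sin^2(\vartheta/2)$. Then
\be
\tau_-=a_-\xi,\qquad\tau_+=\frac1{a_-}\left|\sqrt{p(1-\xi)}+e^{i\varphi}\sqrt{y\xi}\right|^2 .
\ee
Writing $\Delta_+=X+Y\cos\varphi$, the azimuthal averages of $\Delta_+^{-1}$ and $\Delta_+^{-2}$ are $(X^2-Y^2)^{-1/2}$ and $X(X^2-Y^2)^{-3/2}$. The bracket in Eq.~(\ref{eq:M2}) defines the normalized average
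\be
\overline{O}=\frac{a_-^2}{a_-^2+a_+^2}\int_0^13(1-\xi)^2d\xi\int\frac{d\varphi}{2\pi}\,O\ +\ (c\to-c).
\ee
With $J=\overline{2y\,{\rm Re}\,W}$ and $K=\overline{y|W|^2}$ we obtain
\be
\mathcal E=\overline{y|g_LD+W|^2}=g_L^2yD^2+g_LDJ+K .
\label{eq:E}
\ee

The flux, spin average and phase space supply the factor $x\,dy\,dc/(2048\pi^3)$. The bracket in Eq.~(\ref{eq:M2}) has angular mean $[(1+y)^2+x^2c^2]/6$. The other five combinations of flavor and electron chirality have $W=0$, with $g_R$ in place of $g_L$ for right-handed electrons. Adding them gives Eq.~(\ref{eq:b}). At $y=0$ we have $y|W|^2=r^2p\,\xi(1-\xi)/(\Delta_-\Delta_+)^2$, so the floor is strictly positive for $|c|<1$.

\section{Evaluation of the integrals}
\label{app:num}

At the pole $r=1.287$. The two-point Gauss rule for the weight $3(1-\xi)^2$ has nodes 0.12251 and 0.54415, with weights 0.69764 and 0.30236. Applied to Eq.~(\ref{eq:E}) it gives
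\be
\begin{array}{c|cccc}
\mathcal E&y=0&0.1&0.2&0.4\\ \hline
c^2=0&0.0211&0.0352&0.0509&0.0615\\
c^2=1/2&0.0139&0.0419&0.0630&0.0712\\
c^2=1&0&0.0450&0.0736&0.0810
\end{array}
\ee
As checks at $c=0$, a series expansion at $y=0$ gives 0.02095, and the four-point rule at $y=0.1$ gives 0.0351. The table is reproduced to about 1\% by
\be
\mathcal E\simeq(1-c^2)\left[(0.021+0.013c^2)x^7+y(0.257-0.65y^2)\right]+c^2y(0.534-0.83y).
\label{eq:fit}
\ee
For $y>0.4$ the term $\mathcal E$ contributes less than 1\% of the variances. We estimate the numerical error of the $Z$-pole values of $F$ at a few percent, which is below 0.5\% in $\Lambda_{\gamma Z}$.

Integrating $w_n^2b$ over $c$ gives
\begin{align}
Z_n&=\frac85\int_0^1x^{2n-3}\left(y+\tfrac43y^2+y^3\right)dy,\\
\mathcal E_n&=\int_0^1\Big[x^{2n+6}\left(0.0282+0.0410y+0.0282y^2\right)\nonumber\\
&\qquad\quad+x^{2n-1}\left(0.517y+0.316y^2-0.529y^3-1.505y^4-0.792y^5\right)\Big]dy .
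\end{align}
With $\int_0^1x^ky^jdy=j!\,k!/(j+k+1)!$ these become
\be
\begin{array}{c|ccccc}
n&5&6&16&24&28\\ \hline
10^3Z_n&29.36&18.34&1.874&0.783&0.565\\
10^3\mathcal E_n&6.62&5.03&1.255&0.752&0.624
\end{array}
\ee

Table~\ref{tab:H} lists $H(y)$, obtained with the eight-point Gauss--Legendre rule in $c$. Interpolating it and integrating gives Eq.~(\ref{eq:ceil}). For the scalar, the intervals separated by $y=0.01$, 0.05 and 0.2 contribute $0.82+1.59+1.16+0.11$ without polarization, and $4.37+4.28+1.97+0.13$ with $(+0.8,-0.3)$.

\begin{table}[h]
\setlength\tabcolsep{0.45em}
\begin{tabular}{c|ccccccccccc}
\hline\hline
$y$&0&0.005&0.01&0.025&0.05&0.1&0.15&0.2&0.3&0.4&0.5\\ \hline
$(0,0)$&104&80.3&66.5&42.4&23.3&8.84&3.78&1.70&0.352&0.066&0.010\\
$(-0.8,+0.3)$&88.1&71.0&60.6&41.2&24.2&9.89&4.45&2.09&0.467&0.096&0.016\\
$(+0.8,-0.3)$&858&390&252&110&46.8&14.3&5.48&2.27&0.411&0.069&0.010\\
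\hline\hline
\end{tabular}
\caption{The kernel $H(y)$ of Eq.~(\ref{eq:Fmax}) for three settings of $(P_{e^-},P_{e^+})$.}
\label{tab:H}
\end{table}

The same angular rule gives the function $G$ of Eq.~(\ref{eq:count}). For the scalar, $G=0.093$, 0.069 and 0.047 at $\lambda=6$, 8 and 11. For the fermion, $G=0.034$, 0.025 and 0.018 at $\lambda=0.10$, 0.14 and 0.19.

For $P_T$ cuts we integrate over $x\sqrt{1-c^2}>2P_T/M_Z$ with two- and three-point Gauss rules. The scalar has $F=1.15$, 1.21 and 1.13 at 35, 37.4 and 40~GeV. The fermion has $F=0.0106$, 0.0110 and 0.0078 at 25, 30 and 35~GeV.

At 240~GeV, $r=8.915$, $y_Z=0.1444$, $\sigma_B=188$~fb and $\int wf=0.0691$. Pure $Z$ exchange contributes $1.20\times10^{-3}$ to $\int w^2b$. For the other terms we use the Gauss nodes $|c|=0.285$ and 0.765 of the weight $1-c^2$, and $y=0.025$, which is close to the mean of $y$ under $w^2$. The four-point rule in $\xi$ gives $K=0.040$, 0.049 and $J=0.012$, 0.023 at these nodes. Taking $J\propto y$, the $K$ and $J$ terms contribute $2.1\times10^{-3}$ and $-0.3\times10^{-3}$. The total is $3.0\times10^{-3}$, so $F\simeq1.6$.

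\end{document}
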